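\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\title[A circular mean for Maz'ya's inequality]{A Circular Mean and the Critical Constant in\\
Maz'ya's Weighted Hessian--Gradient Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $C(p,\gamma)$ be the best constant in
\[
 \int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x
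 \le C(p,\gamma)\int_{\R^2}|D^2\psi|^p|x|^{p\gamma}\dd x,
\]
with the Frobenius norm on the Hessian, and let $a=\gamma-1+2/p$. We give a short proof of Das's critical asymptotic, in the stronger form
\[
 1-|a|\le\sqrt2\,|a|\,C(p,\gamma)^{1/p}\le1+7|a|
 \qquad(1\le p<\infty,\ a\ne0).
\]
The upper bound is the one-dimensional Hardy inequality for a circular mean of $\nabla\psi$ in which the radial and tangential components have weights $1/2$ and $3/2$. We also give short proofs of Das's theorems on radial sharpness and symmetry breaking, with larger parameter ranges in both.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}
Fix $1\le p<\infty$ and $\gamma\in\R$, and put
\[
 a=\gamma-1+\frac2p,\qquad \beta=1-a,\qquad B=1+a^2.
\]
We compare the energies
\[
 I[\psi]=\int_{\R^2}|\nabla\psi|^p|x|^{p(\gamma-1)}\dd x,
 \qquad
 J[\psi]=\int_{\R^2}|D^2\psi|^p|x|^{p\gamma}\dd x,
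\]
where matrices carry the Frobenius norm. Let $\cA$ consist of the real functions $\psi\in C_c^\infty(\R^2)$ with $0<I[\psi]<\infty$ and $J[\psi]<\infty$, subject to $\nabla\psi(0)=0$ when $a<0$. Set
\[
 C(p,\gamma)=\sup_{\psi\in\cA}\frac{I[\psi]}{J[\psi]},
 \qquad
 \Lambda_p(a)=\inf_{\psi\in\cA}\frac{J[\psi]}{I[\psi]}=C(p,\gamma)^{-1}.
\]

Maz'ya asked for the value of $C(p,\gamma)$ in \cite[Section~3.11]{Mazya}. For $p=2$ it was found by Costin and Maz'ya \cite{CM}, and Hamamoto and Takahashi \cite{HT} extended that result to curl-free fields in higher dimensions. Two recent papers treat general $p$. Shaimerdenov and Yessirkegenov \cite{SY} showed that $2^{p/2}|a|^pC(p,\gamma)\to1$ as $a\to0$, by a limiting argument built on a constrained minimization problem on the circle. Das \cite[Theorem~1.1]{Das} obtained this limit with the rate $O_p(|a|)$. That proof reduces to functions supported in annuli, projects the potential onto its first angular harmonics, and estimates the remaining harmonics. It then tests almost minimizers against a nonlinear dual field.

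Our main purpose is to give a simpler proof of Das's theorem. It yields explicit bounds which hold for all $a\ne0$ and are uniform in $p$.

\begin{theorem}\label{thm:critical}
For all $1\le p<\infty$ and $a\ne0$,
\begin{equation}\label{eq:main}
 1-|a|\le\sqrt2\,|a|\,C(p,\gamma)^{1/p}\le1+7|a|.
\end{equation}
In particular, as $a\to0$,
\begin{equation}\label{eq:asymptotic}
 \Lambda_p(a)=2^{p/2}|a|^p+O_p(|a|^{p+1}),
 \qquad
 |a|^pC(p,\gamma)=2^{-p/2}+O_p(|a|).
\end{equation}
On the critical line, $\Lambda_p(0)=0$.
\end{theorem}

The idea is to average $\nabla\psi$ over the circle $|x|=r$, with weight $1/2$ on the radial component and weight $3/2$ on the tangential one. This mean reproduces constant vectors, so it is close to $\nabla\psi$ on the circle. Its derivative in $r$ is at most $1/\sqrt2$ times the mean of $|D^2\psi|$. Hardy's inequality in the variable $r$ then gives the upper bound. The argument is linear, applies directly to every $\psi\in\cA$, and makes no distinction between $p=1$ and $p>1$. The lower bound comes from the test function already used in \cite{Das,SY}.

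The other two theorems in the introduction of \cite{Das} also have short proofs. They compare $C(p,\gamma)$ with $B^{-p/2}$, which is the best constant for radial functions \cite{Das,SY}. Following \cite{Das}, let $A_0=3.3553\ldots$ be the largest real zero of $A^4-2A^3-3A^2-4A-4$. For $1\le p<2$, let $A_p^+$ be the largest real zero of
\[
 P_p(y)=\bigl[py^2+p(p-1)y+4\bigr]^2-2p^4y^2-32.
\]
Since $P_p(1)=-(p^2-4)^2<0$, we have $A_p^+>1$. For $p>2$, put
\[
 E_p^+=\sqrt{2p^2+8}-p-1,\qquad E_p^-=3-p-\sqrt{2p^2+8}.
\]

\begin{theorem}\label{thm:radial}
One has $C(p,\gamma)=B^{-p/2}$ in each of the cases
\[
 \begin{aligned}
 1\le p<2:&\qquad a\le-A_0\quad\text{or}\quad a\ge A_p^+,\\
 p=2:&\qquad |a+1|\ge\sqrt3,\\
 p>2:&\qquad a\le E_p^-\quad\text{or}\quad a\ge E_p^+.
 \end{aligned}
\]
\end{theorem}

These are the regions of \cite[Theorem~1.2]{Das}, except that the negative ray for $p>2$ is strictly larger; see Remark~\ref{rem:compare}. The case $p=2$ is due to \cite{CM}, and the ray $a\ge E_p^+$ also appears in \cite{SY}. For $p\ne2$, we obtain all four rays from one identity and the signs of two quadratics.

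\begin{theorem}\label{thm:breaking}
One has $C(p,\gamma)>B^{-p/2}$ in each of the following cases:
\begin{enumerate}
 \item[(i)] $p\ge1$ and $-1\le a\le1/2$;
 \item[(ii)] $p>2$ and $|a+1|\le\sqrt3$, or $p=2$ and $|a+1|<\sqrt3$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~1.3]{Das} without the restriction $p\le4$ in (ii).

Section~\ref{sec:cylinder} fixes coordinates and records the test function. Theorem~\ref{thm:critical} is proved in Section~\ref{sec:critical}, and its proof uses nothing that comes later. Sections~\ref{sec:radial} and~\ref{sec:breaking} prove Theorems~\ref{thm:radial} and~\ref{thm:breaking}, and Section~\ref{sec:remaining} says what is left open. No result from the cited papers is used in the proofs.

\section{Passage to the cylinder}\label{sec:cylinder}
The change of variables and the test function in this section are standard; both appear in \cite{Das,SY}.

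\subsection{The gradient and the Hessian}
Identify $\R^2$ with $\C$ and write $x=e^{t+i\theta}$. We denote angular means by $\av g=\frac1{2\pi}\int_0^{2\pi}g\dd\theta$. Integrals without a stated domain are taken over $\R\times S^1$ with respect to $\dd t\dd\theta$. Define $G$ and the real functions $v,w$ by
\[
 G(t,\theta)=|x|^a\nabla\psi(x)=(v+iw)e^{i\theta}.
\]
Let $H=(H_{jk})$ be the symmetric matrix of $|x|^{a+1}D^2\psi(x)$ in the orthonormal frame $(e^{i\theta},ie^{i\theta})$. The chain rule gives
\begin{equation}\label{eq:G}
 G_t-aG=(H_{11}+iH_{12})e^{i\theta},
 \qquad
 G_\theta=(H_{12}+iH_{22})e^{i\theta},
\end{equation}
or, in components,
\begin{equation}\label{eq:vw}
 H_{11}=v_t-av,\qquad H_{12}=w_t-aw=v_\theta-w,\qquad H_{22}=w_\theta+v.
\end{equation}
Since $\dd x=|x|^2\dd t\dd\theta$ and $pa=p(\gamma-1)+2$,
\begin{equation}\label{eq:energies}
 I[\psi]=\int|G|^p,\qquad J[\psi]=\int|H|^p.
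\end{equation}

\subsection{The first-harmonic test}
\begin{lemma}\label{lem:test}
Let $Z(\theta)=\beta^2\cos^2\theta+\sin^2\theta$. For every $a\in\R$,
\[
 \Lambda_p(a)\le|a|^p\,\frac{\av{(1+Z)^{p/2}}}{\av{Z^{p/2}}}.
\]
\end{lemma}
\begin{proof}
The function $|x|^\beta\cos\theta$ has $v=\beta\cos\theta$ and $w=-\sin\theta$. By \eqref{eq:vw},
\[
 (H_{11},H_{12},H_{22})=-a\,(\beta\cos\theta,-\sin\theta,\cos\theta),
\]
so $|G|^2=Z$ and $|H|^2=a^2(1+Z)$. Fix $0\ne\chi\in C_c^\infty(-1,1)$ and put $\psi_R=\chi(t/R)|x|^\beta\cos\theta\in\cA$. The fields of $\psi_R$ are $\chi(t/R)G$ and $\chi(t/R)H$, up to errors which are uniformly $O(1/R)$ and supported in $|t|\le R$. Hence, as $R\to\infty$,
\[
 \frac{I[\psi_R]}{2\pi R}\to\av{Z^{p/2}}\int_\R|\chi|^p,
 \qquad
 \frac{J[\psi_R]}{2\pi R}\to|a|^p\av{(1+Z)^{p/2}}\int_\R|\chi|^p.\qedhere
\]
\end{proof}

\section{The critical asymptotic}\label{sec:critical}
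\subsection{A weighted circular mean}
For $\psi\in\cA$, put
\[
 m(t)=\av{\bigl(\tfrac12v+\tfrac32iw\bigr)e^{i\theta}},
 \qquad h(t)=\av{|H|}.
\]

\begin{lemma}\label{lem:mean}
For all $t$ and $\theta$,
\[
 |m'(t)-am(t)|\le\frac{h(t)}{\sqrt2},
 \qquad
 |G(t,\theta)-m(t)|\le\frac{3\pi}2\,h(t).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:vw}, \eqref{eq:G} and periodicity,
\[
 2(m'-am)=\av{(H_{11}+3iH_{12})e^{i\theta}},
 \qquad
 0=-i\av{G_\theta}=\av{(H_{22}-iH_{12})e^{i\theta}}.
\]
Adding the two equations gives
\begin{equation}\label{eq:key}
 2(m'-am)=\av{(H_{11}+H_{22}+2iH_{12})e^{i\theta}}.
\end{equation}
Since $(H_{11}+H_{22})^2+4H_{12}^2\le2|H|^2$, the first bound follows.

For the second, let $T_\theta\xi=\xi-\frac12e^{2i\theta}\bar\xi$ for $\xi\in\C$. This map is additive, and
\[
 m=\av{T_\theta G},\qquad \av{T_\theta\xi}=\xi,\qquad |T_\theta\xi|\le\tfrac32|\xi|.
\]
The closed curve $\theta\mapsto G(t,\theta)$ has length at most $2\pi h(t)$ by \eqref{eq:G}, so its diameter is at most $\pi h(t)$. Every point $\xi$ of this curve therefore satisfies
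\[
 |\xi-m(t)|=\bigl|\av{T_\theta(\xi-G)}\bigr|\le\tfrac32\pi h(t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:critical}}
Let $a\ne0$ and $\psi\in\cA$. The function $e^{-at}m(t)=\av{T_\theta\nabla\psi}$ vanishes for large $t$. If $a<0$, it also tends to $\nabla\psi(0)=0$ as $t\to-\infty$. Integrate its derivative $e^{-at}(m'-am)$ over $(t,\infty)$ if $a>0$, and over $(-\infty,t)$ if $a<0$. Lemma~\ref{lem:mean} gives
\[
 |G(t,\theta)|\le|m(t)|+\frac{3\pi}2h(t)
 \le\frac1{\sqrt2}\int_0^\infty e^{-|a|\sigma}h(t+\sigma\sgn a)\dd\sigma+\frac{3\pi}2h(t).
\]
Take $L^p$ norms on the cylinder. By Minkowski's inequality and $h^p\le\av{|H|^p}$,
\[
 I[\psi]^{1/p}\le\Bigl(\frac1{\sqrt2\,|a|}+\frac{3\pi}2\Bigr)J[\psi]^{1/p}.
\]
As $3\pi/\sqrt2<7$, this is the upper bound in \eqref{eq:main}.

The lower bound is trivial for $|a|\ge1$. For $|a|<1$, both $Z$ and $1$ are at least $(1-|a|)^2$, so $1+Z\le2Z/(1-|a|)^2$. Lemma~\ref{lem:test} then gives
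\[
 \Lambda_p(a)^{1/p}\le\frac{\sqrt2\,|a|}{1-|a|}.
\]
This proves the lower bound, and also $\Lambda_p(0)=0$. Raising \eqref{eq:main} to the powers $p$ and $-p$ for small $|a|$ gives \eqref{eq:asymptotic}.\qed

\begin{remark}
The combination of entries in \eqref{eq:key} is the one selected by the dual field in \cite[Lemma~3.3]{Das} and by the optimal angular cell in \cite{SY}. The new point is that its mean is exactly $2(m'-am)$, for a mean $m$ of the gradient itself. The same combination arises by pairing $D^2\psi$ with $|x|D^2(\xi\cdot x\log|x|)$, a matrix of constant norm $\sqrt2|\xi|$. Shafrir and Spector \cite{SS} used similar pairings, with derivatives of $\log|x|$, to find sharp constants in critical Sobolev embeddings.
\end{remark}

\section{Sharpness of the radial value}\label{sec:radial}
With $\chi$ as in Lemma~\ref{lem:test}, the radial function
\[
 \psi(x)=-\int_{|x|}^\infty r^{-a}\chi(R^{-1}\log r)\dd r
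\]
belongs to $\cA$ and has $v=\chi(t/R)$, $w=0$. Letting $R\to\infty$ in \eqref{eq:vw} and \eqref{eq:energies} shows that $\Lambda_p(a)\le B^{p/2}$. It remains to prove $J\ge B^{p/2}I$ in the stated regions. We shall use that $v,w\in W^{1,p}(\R\times S^1)$ for every $\psi\in\cA$, which follows from the same two formulas.

\subsection{A two-parameter criterion}
For $\lambda,\tau\in\R$, put
\[
 \begin{aligned}
 q_0&=(2\lambda+\tau)^2+(p-\tau)^2-2(a-1)\tau,\\
 q_1&=(p\lambda+\tau)^2+(2-\tau)^2-2(a-1)\tau.
 \end{aligned}
\]

\begin{proposition}\label{prop:criterion}
Suppose that $q_0\le0$ and $q_1\le0$, and that $p\ge2$ or $ap\lambda=-2$. Then $J[\psi]\ge B^{p/2}I[\psi]$ for all $\psi\in\cA$.
\end{proposition}

The divergence used below belongs to the class considered in \cite[Lemma~4.4]{Das}. The choice $\lambda=-1$ gives the entropy identity of \cite{Das}, which has a counterpart in \cite{SY}. The choice $\lambda=-2/(ap)$ gives Das's calibration. A parameter like $\tau$ occurs in \cite[Lemma~4.2]{Das}. Keeping both parameters free makes the condition to be checked affine in $w^2/|G|^2$.

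\begin{proof}
On $\{G\ne0\}$, write $v+iw=\rho e^{i\omega}$ locally, with $\rho=|G|$. Put $c=\cos\omega$, $s=\sin\omega$ and
\[
 X=\bigl(\rho_t/\rho-a,\ \omega_t,\ \rho_\theta/\rho,\ \omega_\theta+1\bigr).
\]
These quantities do not depend on the choice of $\omega$. By \eqref{eq:G}, $|H|=\rho|X|$, and the equality of the two expressions for $H_{12}$ reads
\begin{equation}\label{eq:constraint}
 (s,c,-c,s)\cdot X=0.
\end{equation}
Differentiating, and adding $\tau s\rho^p$ times \eqref{eq:constraint}, we obtain
\begin{equation}\label{eq:divergence}
 \partial_t\bigl[\rho^p(\lambda s^2-a/p)\bigr]+\partial_\theta\bigl[\rho^psc\bigr]
 =\rho^p(\ell\cdot X-F),
\end{equation}
where $F=B-(2+ap\lambda)s^2$ and
\[
 \ell=\bigl(-a+(p\lambda+\tau)s^2,\ (2\lambda+\tau)sc,\ (p-\tau)sc,\ 1-(2-\tau)s^2\bigr).
\]
Extend the two brackets in \eqref{eq:divergence} by zero to $\{G=0\}$. As functions of $(v,w)$, they are locally Lipschitz with gradient $O(\rho^{p-1})$. Hence they belong to $W^{1,1}(\R\times S^1)$, and their derivatives integrate to zero. These derivatives vanish almost everywhere on $\{G=0\}$, where the brackets are zero. With the probability measure $\dd\nu=I[\psi]^{-1}\rho^p\dd t\dd\theta$, we conclude that
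\begin{equation}\label{eq:pairing}
 \int\ell\cdot X\dd\nu=\int F\dd\nu.
\end{equation}
Expanding the squares gives
\[
 |\ell|^2=2F-B+s^2(c^2q_0+s^2q_1)\le2F-B.
\]

If $p\ge2$, insert $2\ell\cdot X\le|X|^2+2F-B$ in \eqref{eq:pairing} to get $\int|X|^2\dd\nu\ge B$. If $ap\lambda=-2$, then $F=B$ and $|\ell|\le\sqrt B$, so \eqref{eq:pairing} gives $\int|X|\dd\nu\ge\sqrt B$. In both cases Jensen's inequality yields $J[\psi]/I[\psi]\ge\int|X|^p\dd\nu\ge B^{p/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:radial}}
As functions of $\tau$, the quadratics $q_0$ and $q_1$ have their minima at
\[
 \tau_0=\tfrac12(a+p-1-2\lambda),\qquad \tau_1=\tfrac12(a+1-p\lambda),
\]
with values $p^2+4\lambda^2-2\tau_0^2$ and $p^2\lambda^2+4-2\tau_1^2$. Their difference is
\begin{equation}\label{eq:difference}
 q_1-q_0=(p-2)(\lambda+1)\bigl[(p+2)(\lambda-1)+2\tau\bigr].
\end{equation}

\smallskip
\noindent\emph{The case $p>2$.} Take $\lambda=-1$ if $a\ge E_p^+$, and $\lambda=1$ if $a\le E_p^-$. Let $\tau=\tau_0$. On both rays $|2\tau_0|\ge\sqrt{2p^2+8}$, so $q_0\le0$. By \eqref{eq:difference}, $q_1=q_0$ on the first ray, and $q_1-q_0=4(p-2)\tau_0<0$ on the second. Thus Proposition~\ref{prop:criterion} applies.

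\smallskip
\noindent\emph{The case $1\le p<2$.} Take $\lambda=-2/(ap)$. We choose $\tau$ so that Proposition~\ref{prop:criterion} applies.

If $a\le-A_0$, let $\tau=\tau_1$. Then $0<\lambda<1$ and $\tau<0$, so $q_0\le q_1$ by \eqref{eq:difference}. Moreover,
\[
 -2a^2q_1=a^4+2a^3-3a^2+4a-4\ge0
\]
by the definition of $A_0$.

If $A_p^+\le a\le2/p$, let $\tau=\tau_0$. Then $\lambda\le-1$, and the bracket in \eqref{eq:difference} equals $a-3-2/a<0$, so $q_1\le q_0$. Moreover, $-2a^2p^2q_0=P_p(a)\ge0$.

If $a\ge2/p$, let $\tau=2$. We have $(1-y/a)^2\le1-y/a\le a-y$ for $1\le y\le a$. Taking $y=1$ gives $q_1\le0$, and taking $y=2/p$ gives $q_0\le(2-p)(2-p-4/p)\le0$.

\smallskip
\noindent\emph{The case $p=2$.} Here we use Fourier analysis, as in \cite{CM}. Let $(\xi,k)\in\R\times\mathbb Z$ be the variables dual to $(t,\theta)$. By \eqref{eq:vw}, $(i\xi+\beta)\hat w=ik\hat v$. Thus $(\hat v,\hat w)=g\,(i\xi+\beta,ik)$ for $\xi\ne0$, with a scalar function $g$, and
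\[
 (\hat H_{11},\hat H_{12},\hat H_{22})
 =g\,\bigl((i\xi-a)(i\xi+\beta),\ (i\xi-a)ik,\ i\xi+\beta-k^2\bigr).
\]
Since $k^4\ge k^2$,
\[
 \begin{aligned}
 |\hat H|^2-B(|\hat v|^2+|\hat w|^2)
 &=|g|^2\bigl[(\xi^2+k^2)^2+\beta^2\xi^2+(a^2+2a-3)k^2\bigr]\\
 &\ge|g|^2k^2\bigl[(a+1)^2-3\bigr].
 \end{aligned}
\]
Plancherel's theorem gives $J\ge BI$ when $|a+1|\ge\sqrt3$.\qed

\begin{remark}\label{rem:compare}
For $p>2$, the negative ray in \cite{Das} is $a\le-A_p^-$, where $A=A_p^-$ is the largest zero of $P_p(-A)$. We check that $-A_p^-<E_p^-$. Since $P_p(-1)=-p^4-4p^3-4(p-2)^2<0$, we have $A>1$, and so $y=4/(pA)<2$. The equation $P_p(-A)=0$ reads $(A-p+1+y)^2=2(p^2+y^2)$. As $A-p+1+y>-p$, it follows that
\[
 A=p-1+\sqrt{2(p^2+y^2)}-y.
\]
The right-hand side is strictly decreasing in $y\in[0,p]$, and it equals $-E_p^-$ at $y=2$.
\end{remark}

\section{Symmetry breaking}\label{sec:breaking}
\begin{proof}[Proof of Theorem~\ref{thm:breaking}]
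In case (i), $\beta^2\ge a^2$ and $1\ge a^2$, and at least one of these inequalities is strict. Hence $Z>a^2$ almost everywhere, that is, $a^2(1+Z)<BZ$. Lemma~\ref{lem:test} gives $\Lambda_p(a)<B^{p/2}$.

In case (ii), let $\norm Z=\av{Z^{p/2}}^{2/p}$. Since $p/2\ge1$, Lemma~\ref{lem:test} and Minkowski's inequality give
\[
 \Lambda_p(a)^{2/p}\le a^2\,\frac{\norm{1+Z}}{\norm Z}\le a^2+\frac{a^2}{\norm Z}.
\]
It therefore suffices to show that $\norm Z>a^2$. Now
\[
 \norm Z\ge\av Z=a^2+\tfrac12\bigl[3-(a+1)^2\bigr]\ge a^2.
\]
The last inequality is strict if $|a+1|<\sqrt3$. If $|a+1|=\sqrt3$, then $Z$ is not constant, so the first inequality is strict for $p>2$.
\end{proof}

\section{What remains open}\label{sec:remaining}
For $p\ne2$, we do not determine the value of $C(p,\gamma)$ between the rays of Theorem~\ref{thm:radial}, apart from $a=0$, or the exact points at which symmetry breaks. In that interval \eqref{eq:main} gives two-sided bounds. The further results of \cite{Das} on angular concentration, the periodic second variation and the interaction of angular modes are not reproved here. Neither is the rigidity theorem of \cite{SY}.

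\end{document}
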